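# The skew stable limit theorem by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov and Pilipenko obtained the skew stable Lévy process as the limit of a symmetric $\alpha$-stable process that makes a small random jump whenever it hits zero. We give a short, elementary proof of their theorem. For heavy-tailed jumps, all the processes are glued from rescalings of the same paths, and they converge almost surely by dominated convergence. For lighter tails, one first-moment bound suffices. That bound also settles the critical tail index $\alpha-1$.

## 1. The theorem

Fix $\alpha\in(1,2)$ and put $\kappa=\alpha-1$. Let $U$ be the Lévy process with $\mathbb E e^{i\theta U(t)}=e^{-t|\theta|^\alpha}$. Let $D$ be the space of càdlàg functions on $[0,\infty)$ with the $J_1$ topology. For $\lambda>0$ put

$$
\sigma_x=\inf\{t\ge0: x+U(t)=0\},\qquad h_\lambda(x)=\mathbb E e^{-\lambda\sigma_x},\qquad V_\lambda f(x)=\mathbb E\int_0^{\sigma_x}e^{-\lambda t}f(x+U(t))\,dt .
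$$

Thus $\lambda V_\lambda1=1-h_\lambda$. We write $h=h_1$ and $\langle\eta,f\rangle=\int f\,d\eta$.

Let $\zeta,\zeta_1,\zeta_2,\dots$ be i.i.d. and nonzero, and let $\xi_n\neq0$ be a random starting point. Assume that $U$, $(\zeta_k)$ and $\xi_n$ are independent. The perturbed process is

$$
X_n(t)=\xi_n+U(t)+\frac1n\sum_{k\ge1:\ T_k\le t}\zeta_k, \tag{1}
$$

where $T_0=0$ and

$$
T_k=\inf\{t>T_{k-1}:\ \xi_n+U(t)+(\zeta_1+\dots+\zeta_{k-1})/n=0\}.
$$

Two properties follow from the construction.

**(P1)** Given $\xi_n$ and $(\zeta_k)$, the pieces of $X_n$ on the intervals $[T_k,T_{k+1})$ are independent stable processes, started at $\xi_n,\zeta_1/n,\zeta_2/n,\dots$ and run until they hit $0$. This is the strong Markov property of $U$. In particular, $T_k\to\infty$.

**(P2)** $X_n$ is a time-homogeneous Markov process on $\mathbb R\setminus\{0\}$. Indeed, after time $t$ it is built by the same rule from $X_n(t)$, the later increments of $U$ and the unused $\zeta_k$.

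**Theorem 1.** *Suppose that $\xi_n\Rightarrow\xi$, where $\xi$ is allowed to vanish.*

*(a) Suppose that $\mathbb P(|\zeta|>z)$ is regularly varying at infinity with index $-\beta$, where $0<\beta<\alpha-1$, and that $\mathbb P(\pm\zeta>z)/\mathbb P(|\zeta|>z)\to c_\pm$. Put*

$$
\eta(dy)=(c_-\mathbf 1_{\{y<0\}}+c_+\mathbf 1_{\{y>0\}})\,|y|^{-1-\beta}\,dy .
$$

*Then $X_n\Rightarrow X$ in $D$, where $X$ is a Feller process started at $\xi$. Its resolvent is given, for bounded measurable $f$, by*

$$
R_\lambda f(x)=V_\lambda f(x)+h_\lambda(x)\,\frac{\langle\eta,V_\lambda f\rangle}{\lambda\langle\eta,V_\lambda 1\rangle}. \tag{2}
$$

*(b) Suppose that $\mathbb E|\zeta|^{\alpha-1}<\infty$, or that $\mathbb P(|\zeta|>z)$ is regularly varying with index $-(\alpha-1)$. Then $X_n-\xi_n-U\to0$ in probability, uniformly on bounded intervals. Hence $X_n\Rightarrow\xi+U$ in $D$, with $\xi$ and $U$ independent.*

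This contains the whole of Theorem A of Iksanov and Pilipenko [IP]. Their part (b) assumes either $\mathbb E|\zeta|<\infty$ or a tail index $\beta>\alpha-1$, and each implies $\mathbb E|\zeta|^{\alpha-1}<\infty$. The factor $\lambda$ in the denominator of (2) is missing from the statement in the arXiv version of [IP]. It appears in their proof and is forced by taking $f=1$.

### Previous work

The proof in [IP] first inserts exponential holding times at zero, with rates tuned to $n$. It then proves convergence of the resolvents of these auxiliary processes.

- Case (a) uses Karamata's theorem. Case (b) uses a Tauberian theorem, a limit theorem for renewal processes with infinite mean, and a ratio lemma.
- The existence of the Feller limit is taken from Blumenthal's theory of recurrent extensions.
- Convergence in $D$ comes from the Trotter–Kato theorem and the convergence theorem for Feller processes.

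Dong, Iksanov and Pilipenko [DIP] prove a random walk analogue. They use resolvents for (a) and give a simpler argument for the analogue of (b). The 2026 survey [P] also presents the resolvent method.

Neither [IP] nor [DIP] determines the limit when $\beta=\alpha-1$. In discussing random walks, [P, §6] conjectures that it is the unperturbed process.

### What is new

The proof below uses none of the tools just listed, and it needs no tightness argument.

For (a), symmetry and scaling make every excursion an exact rescaling of a path started at $1$. So only a sequence of real numbers depends on $n$, and it is enough to dominate that sequence. One construction gives the limit process, almost sure convergence, the Feller property and (2).

For (b), we sum a geometric series. This also proves the conjectured behaviour at $\beta=\alpha-1$ for the continuous-time model (1).

Several ideas are borrowed. Gluing Poisson excursions is due to Itô [I]. Yano [Y1, Y2] proves limit theorems by building all processes from one Poisson process, and Lambert and Simatos [LS] do so by tracking the large excursions. The quantile coupling is that of LePage, Woodroofe and Zinn [LWZ]. The idea of showing that the accumulated jumps are negligible occurs in [IP] for deterministic jumps. No result from these papers is used.

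### Standard facts used

We use the classical hitting formula [B, Corollary II.18]:

$$
h(x)=\frac{u(x)}{u(0)},\qquad u(x)=\frac1\pi\int_0^\infty\frac{\cos x\theta}{1+\theta^\alpha}\,d\theta. \tag{3}
$$

We also use basic properties of Poisson processes [LP, Chapters 3–5]. In particular, if $\Pi$ is Poisson with diffuse intensity $\mu$, and $G,g\ge0$, then the Mecke and exponential formulas state that

$$
\mathbb E\sum_{p\in\Pi}G(p,\Pi\setminus\{p\})=\int\mathbb E\,G(p,\Pi)\,\mu(dp),\qquad
\mathbb E\,e^{-\sum_{p\in\Pi}g(p)}=e^{-\int(1-e^{-g})\,d\mu}.
$$

Finally, a Markov semigroup is Feller if and only if $P_tC_0\subset C_0$ and $P_tf\to f$ pointwise as $t\downarrow0$ for all $f\in C_0$ [RY, Proposition III.2.4].

## 2. One excursion

Put

$$
\ell=\sigma_1,\qquad w(t)=\begin{cases}1+U(t),&0\le t<\ell,\\ 0,&\text{for all other }t\in\mathbb R,\end{cases}\qquad Z=\max\big(\ell^{1/\alpha},\ \sup|w|\big).
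$$

For $x\ne0$, the process $xU(\cdot/|x|^\alpha)$ has the law of $U$. Hence

$$
x+U,\text{ run until it hits }0,\text{ has the law of } x\,w(\cdot/|x|^\alpha),\text{ whose lifetime is }|x|^\alpha\ell. \tag{4}
$$

**Lemma 2.** *There are constants $c,C>0$ such that*

$$
c\,(|x|\wedge1)^\kappa\le1-h(x)\le C\,(|x|\wedge1)^\kappa\qquad(x\in\mathbb R).
$$

*Moreover, $\mathbb EZ^\gamma<\infty$ for $0<\gamma<\kappa$.*

*Proof.* Substituting $v=|x|\theta$ in (3) gives

$$
1-h(x)=\frac{|x|^\kappa}{\pi u(0)}\int_0^\infty\frac{1-\cos v}{|x|^\alpha+v^\alpha}\,dv .
$$

For $|x|\le1$ the integral lies between its values at $x=1$ and $x=0$, both finite and positive. For $|x|\ge1$, (4) gives $1-h(1)\le1-h(x)\le1$. This proves the first claim.

By (4) and Markov's inequality,

$$
\mathbb P(\ell>z^\alpha)\le2\big(1-h(1/z)\big)=O(z^{-\kappa}).
$$

Since $\ell>0$, there is $\varepsilon>0$ with $\mathbb P(\ell>\varepsilon)\ge\frac12$. Once $|w|$ exceeds $z$, the path survives for a further time greater than $\varepsilon z^\alpha$ with probability at least $\frac12$, by (4) and the strong Markov property. Thus

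$$
\mathbb P(\sup|w|>z)\le2\,\mathbb P(\ell>\varepsilon z^\alpha)=O(z^{-\kappa}).
$$

So $\mathbb P(Z>z)=O(z^{-\kappa})$, which proves the second claim. ∎

## 3. Proof of Theorem 1(b)

Put $W_n=|\zeta/n|\wedge1$. The time $T_k$ is independent of $\zeta_k$, and (P1) gives $\mathbb Ee^{-T_k}\le(\mathbb Eh(\zeta/n))^{k-1}$. By (1) and Lemma 2, for every $T>0$,

$$
\begin{aligned}
\mathbb E\Big[1\wedge\sup_{t\le T}|X_n(t)-\xi_n-U(t)|\Big]
&\le e^T\sum_{k\ge1}\mathbb E\big[e^{-T_k}(|\zeta_k/n|\wedge1)\big]\\
&\le\frac{e^T\,\mathbb EW_n}{1-\mathbb Eh(\zeta/n)}\le\frac{e^T}{c}\,\frac{\mathbb EW_n}{\mathbb EW_n^\kappa}.
\end{aligned}
$$

For $\delta\in(0,1)$ we have

$$
\mathbb EW_n\le\delta^{1-\kappa}\,\mathbb EW_n^\kappa+\mathbb P(|\zeta|>\delta n).
$$

Since $\kappa<1$, it suffices to show that $\mathbb P(|\zeta|>\delta n)=o(\mathbb EW_n^\kappa)$ for each $\delta$.

If $\mathbb E|\zeta|^\kappa<\infty$, then $\mathbb P(|\zeta|>\delta n)=o(n^{-\kappa})$, while $\mathbb EW_n^\kappa\ge n^{-\kappa}\,\mathbb EW_1^\kappa$.

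If the tail is regularly varying with index $-\kappa$, then $\mathbb P(|\zeta|>\delta n)=O(\mathbb P(|\zeta|>n))$, while Fatou's lemma gives

$$
\liminf_n\frac{\mathbb EW_n^\kappa}{\mathbb P(|\zeta|>n)}
=\liminf_n\int_0^1\kappa z^{\kappa-1}\frac{\mathbb P(|\zeta|>nz)}{\mathbb P(|\zeta|>n)}\,dz\ge\int_0^1\frac{\kappa\,dz}{z}=\infty .
$$

Finally, $\xi_n+U\Rightarrow\xi+U$, so $X_n\Rightarrow\xi+U$ by Slutsky's lemma. ∎

## 4. Gluing

This section is deterministic. Fix distinct labels $s_0=0$ and $s_1,s_2,\ldots>0$, not listed in increasing order. Fix càdlàg functions $w_i$ on $\mathbb R$ that vanish outside $[0,\ell_i)$, where $0<\ell_i<\infty$. Put $Z_i=\max(\ell_i^{1/\alpha},\sup|w_i|)$.

Call a real sequence $y=(y_i)_{i\ge0}$ *admissible* if

$$
\sum_{s_i<s}|y_iZ_i|^\alpha<\infty\quad\text{for every }s,\qquad\text{and}\qquad\sum_i|y_i|^\alpha\ell_i=\infty .
$$

For such $y$, rescale $w_i$ by $y_i$ as in (4), and lay the pieces end to end in the order of their labels:

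$$
\tau(s)=\sum_{s_j<s}|y_j|^\alpha\ell_j,\qquad a_i=\tau(s_i),\qquad I_i=[a_i,\ a_i+|y_i|^\alpha\ell_i),
$$

$$
\Phi_y(t)=\sum_{i:\ y_i\ne0}y_i\,w_i\Big(\frac{t-a_i}{|y_i|^\alpha}\Big). \tag{5}
$$

The intervals $I_i$ with $s_i<s$ are disjoint subsets of $[0,\tau(s))$ of total length $\tau(s)$. The others lie in $[\tau(s),\infty)$. Since $\tau(s)\to\infty$, the intervals cover almost all of $[0,\infty)$.

The $i$th term of (5) vanishes outside $I_i$ and is bounded by $|y_i|Z_i$. Among the indices with $s_i<s$, only finitely many of these bounds exceed a given $\varepsilon>0$. So (5) converges locally uniformly, and $\Phi_y\in D$.

**Lemma 3.** *Let $y^n$ and $y$ be admissible, with $\{s_i:y_i\ne0\}$ dense in $[0,\infty)$. Suppose that $y_i^n\to y_i$ for each $i$, and that*

$$
\sum_{s_i<s}\ \sup_n|y_i^nZ_i|^\alpha<\infty\quad\text{for every }s. \tag{6}
$$

*Then $\Phi_{y^n}\to\Phi_y$ in $D$.*

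*Proof.* Write $a_i^n$ and $I_i^n$ for the objects defined by $y^n$. Fix $T,\varepsilon>0$ and choose $m$ with $y_m\ne0$ and $a_m>T$. By (6) and dominated convergence, the endpoints of each $I_i^n$ converge to those of $I_i$, and

$$
\delta_n:=\sup_{s_i<s_m}|y_i^n-y_i|Z_i\to0 .
$$

Consider the finite set $F=\{m\}\cup\{i:\ s_i<s_m,\ |y_i|Z_i>\varepsilon\}$. The intervals $I_i$, $i\in F$, have positive lengths. By density, they are separated by positive gaps, and $a_i>0$ for $i\neq0$. Also $a_0=a_0^n=0$.

For large $n$, linear interpolation between endpoints therefore gives an increasing homeomorphism $\varphi_n$ of $[0,\infty)$ that maps $I_i$ affinely onto $I_i^n$ for every $i\in F$. Give it slope $1$ after $I_m$. Then $\varphi_n$ tends uniformly to the identity.

Let $t\le T$. If $t\in I_i$ for some $i\in F$, then $\Phi_y(t)=y_iw_i(v)$ and $\Phi_{y^n}(\varphi_n(t))=y_i^nw_i(v)$ with the same $v$. These differ by at most $\delta_n$.

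Otherwise $\varphi_n(t)$ is less than $a_m^n$ and lies in no $I_i^n$ with $i\in F$. Then $|\Phi_y(t)|\le\varepsilon$ and $|\Phi_{y^n}(\varphi_n(t))|\le\varepsilon+\delta_n$. Hence

$$
\sup_{t\le T}|\Phi_{y^n}(\varphi_n(t))-\Phi_y(t)|\le2\varepsilon+\delta_n .
$$

Since $T$ and $\varepsilon$ are arbitrary, this gives $J_1$ convergence. ∎

## 5. Proof of Theorem 1(a)

### Step 1. Quantiles

Put $p_n=\mathbb P(|\zeta|>n)$ and $G_n^\pm(z)=\mathbb P(\pm\zeta>nz)/p_n$. By assumption, $G_n^\pm(z)\to c_\pm z^{-\beta}$ for $z>0$. For $r>0$ define

$$
q_n(\pm r)=\pm\inf\{z>0:\ G_n^\pm(z)\le r\},\qquad q(\pm r)=\pm(c_\pm/r)^{1/\beta}.
$$

For $z\ge0$ we have $|q_n(\pm r)|>z$ if and only if $r<G_n^\pm(z)$. It follows that $q_n\to q$ pointwise. It also follows that, on $\mathbb R\setminus\{0\}$, the image of Lebesgue measure under $q_n$ is $p_n^{-1}\,\mathrm{Law}(\zeta/n)$. Its image under $q$ is $\beta\eta$.

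Fix $\gamma\in(\beta,\kappa)$. We need Potter's bound in the following form: for some $K$,

$$
G_n^\pm(z)\le Kz^{-\gamma}\qquad(0<z\le1,\ n\ge1).
$$

To see this, put $g(x)=x^\gamma\,\mathbb P(|\zeta|>x)$. By regular variation, $g(2x)\ge g(x)$ for all $x$ from some $x_0$ on. If $x_0\le x\le n$, doubling $x$ until it lies in $[n,2n)$ gives $g(x)\le2^\gamma g(n)$. In particular, $\inf_ng(n)>0$. Since $g$ is bounded on $(0,x_0]$, we get $g(x)\le Kg(n)$ for all $0<x\le n$. Now take $x=nz$.

In terms of quantiles, the bound says that

$$
\sup_n|q_n(r)|\le(K/|r|)^{1/\gamma}\qquad(|r|\ge K). \tag{7}
$$

### Step 2. Coupling and convergence

Let $(s_i,r_i)_{i\ge1}$ be the points of a unit-rate Poisson process on $(0,\infty)\times\mathbb R$, and let $s_0=0$. Independently, let $(w_i,\ell_i,Z_i)_{i\ge0}$ be i.i.d. copies of $(w,\ell,Z)$. Define

$$
X_n^x=\Phi_{(x,\,q_n(r_1),\,q_n(r_2),\,\dots)},\qquad X^x=\Phi_{(x,\,q(r_1),\,q(r_2),\,\dots)} .
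$$

We check the hypotheses of Lemma 3. The substitution $r=Z^\gamma v$ gives

$$
\mathbb E\sum_{0<s_i<s}\big(1\wedge|r_i|^{-\alpha/\gamma}Z_i^\alpha\big)
=s\;\mathbb EZ^\gamma\int_{\mathbb R}\big(1\wedge|v|^{-\alpha/\gamma}\big)\,dv .
$$

This is finite by Lemma 2 and because $\alpha>\gamma$. Hence $\sum_{0<s_i<s}|r_i|^{-\alpha/\gamma}Z_i^\alpha<\infty$ almost surely. Only finitely many points have $s_i<s$ and $|r_i|<K$, and for each of them the convergent sequence $q_n(r_i)$ is bounded. So (7) gives (6) for every bounded sequence of starting points.

For each of the sequences defining $X_n^x$ and $X^x$, the strips $k<s_i\le k+1$ contribute i.i.d. amounts to the total length, and these are not almost surely zero. The total length is therefore infinite, so the sequences are admissible. The labels with $q(r_i)\ne0$ are dense, because $c_++c_-=1$ makes $\{q\ne0\}$ a set of infinite Lebesgue measure.

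Lemma 3 now shows that, almost surely,

$$
X_n^{x_n}\to X^x\quad\text{and}\quad X^{x_n}\to X^x\quad\text{in }D,\qquad\text{whenever }x_n\to x. \tag{8}
$$

The points with $q_n(r_i)\ne0$ arrive at the finite rate $1/p_n$. Listed in order of their labels, their marks $(q_n(r_i),w_i)$ are i.i.d. with law $\mathrm{Law}(\zeta/n)\otimes\mathrm{Law}(w)$. By (4) and (P1), for $x\neq0$ the process $X_n^x$ has the law of $X_n$ started at $x$.

Realize $\xi_n\to\xi$ almost surely, independently of everything else. Then (8) gives

$$
X_n\overset{d}{=}X_n^{\xi_n}\longrightarrow X^\xi\quad\text{almost surely in }D.
$$

It remains to identify the limit. From now on, $y=(x,q(r_1),q(r_2),\dots)$.

### Step 3. The Feller property

We have $X^x(0)=x$, since $w_0(0)=1$ and $a_i>0$ for $i\ge1$.

Next, $X^x$ is almost surely continuous at any fixed $t>0$. Indeed, the law of $\ell$ has no atoms, because $\mathbb P(\ell=v)\le\mathbb P(U(v)=-1)=0$. So $w$ is almost surely continuous at any fixed $v\ne0$.

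Also $a_i\ne t$ almost surely. This is clear for $a_0=0$. For $i\ge1$, given the Poisson points, $a_i$ is a sum of independent variables, at least one of which has no atoms. Since $w_i$ is independent of $(a_i,y_i)$, each term of (5) is almost surely continuous at $t$. So is their locally uniform sum.

Thus both limits in (8) also hold almost surely at each fixed time $t\geq0$. For bounded continuous $f$, put $P_tf(x)=\mathbb Ef(X^x(t))$ and $P_t^nf(x)=\mathbb Ef(X_n^x(t))$. Then $P_tf$ is continuous, and

$$
P_t^nf(x_n)\to P_tf(x)\qquad\text{whenever }x_n\to x. \tag{9}
$$

Take $x_n\to x$ with $x_n\ne0$. Let $H$ be a bounded continuous function of the values of a path at finitely many times in $[0,s]$. By (P2),

$$
\mathbb E\big[H(X_n^{x_n})\,f(X_n^{x_n}(s+t))\big]=\mathbb E\big[H(X_n^{x_n})\,P_t^nf(X_n^{x_n}(s))\big].
$$

By (9) and bounded convergence, the same identity holds for $X^x$ and $P_t$. So $X^x$ is Markov with semigroup $(P_t)$.

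For fixed $t$ and large $|x|$, we have $X^x(t)=x\,w_0(t/|x|^\alpha)$, whose modulus tends to infinity with $|x|$. Hence $P_tC_0\subset C_0$. Right-continuity of paths gives $P_tf(x)\to f(x)$ as $t\downarrow0$. The semigroup is therefore Feller.

### Step 4. The resolvent

Put $b_\lambda=\beta\langle\eta,1-h_\lambda\rangle=\beta\lambda\langle\eta,V_\lambda1\rangle$. Since $h_\lambda(x)=h(\lambda^{1/\alpha}x)$ and $0<\beta<\kappa$, Lemma 2 gives $0<b_\lambda<\infty$. By (4) and the exponential formula,

$$
\mathbb Ee^{-\lambda\tau(s)}=h_\lambda(x)\,e^{-sb_\lambda}\qquad(s>0). \tag{10}
$$

Let $f\ge0$ be bounded and measurable. Split the time integral over the intervals $I_i$, which cover almost all of $[0,\infty)$. By (4), the Mecke formula and (10),

$$
\begin{aligned}
\mathbb E\int_0^\infty e^{-\lambda t}f(X^x(t))\,dt
&=V_\lambda f(x)+\mathbb E\sum_{i\ge1}e^{-\lambda\tau(s_i)}\,V_\lambda f(q(r_i))\\
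&=V_\lambda f(x)+\beta\langle\eta,V_\lambda f\rangle\int_0^\infty\mathbb Ee^{-\lambda\tau(s)}\,ds\\
&=V_\lambda f(x)+h_\lambda(x)\,\frac{\beta\langle\eta,V_\lambda f\rangle}{b_\lambda}.
\end{aligned}
$$

This is (2), and it extends to signed $f$ by linearity. The proof of Theorem 1 is complete. ∎

## 6. A by-product: the stochastic equation

This section is not needed for Theorem 1. It shows that the same coupling yields the equation of [IP, Theorem B], which is obtained there by a separate approximation. We do not treat the mixed extensions of their Theorems C and D.

**Corollary 4.** *In case (a), $X^x$ spends zero time at $0$ and satisfies*

$$
X^x(t)=x+\widetilde U(t)+S_\beta(L^X(t)).
$$

*Here $\widetilde U$ is a copy of $U$, and $S_\beta$ is an independent pure-jump $\beta$-stable process with Lévy measure $\eta/\langle\eta,1-h\rangle$. The process $L^X$ is the Blumenthal–Getoor local time at $0$, that is, the continuous additive functional with $\mathbb E\int_0^\infty e^{-t}\,dL^X(t)=h(x)$.*

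*Proof.* The first claim holds because $X^x\ne0$ on every $I_i$. Put

$$
S(s)=\sum_{0<s_i\le s}q(r_i),\qquad L(t)=\sup\{s:\tau(s)\le t\}.
$$

Then $S$ has Lévy measure $\beta\eta$, and $L$ is continuous because $\tau$ is strictly increasing. Also, $s_i\le L(t)$ if and only if $a_i\le t$.

Take $x_n\to x$ with $x_n\ne0$, and put

$$
U_n(t)=X_n^{x_n}(t)-x_n-\sum_{i\ge1}q_n(r_i)\mathbf 1_{\{a_i^n\le t\}} .
$$

By (1), (P1) and (4), $U_n$ has the law of $U$ given the Poisson points. So it is independent of $S$.

By (7) and $\gamma<1$, we have $\sum_{0<s_i<s}\sup_n|q_n(r_i)|<\infty$ almost surely. For fixed $t$ and $i\ge1$, we also have $a_i^n\to a_i\ne t$ almost surely. If $a_m>t$, then for large $n$ only labels below $s_m$ contribute to the sum. Dominated convergence gives

$$
U_n(t)\to\widetilde U(t):=X^x(t)-x-S(L(t))\quad\text{almost surely}.
$$

Hence the càdlàg process $\widetilde U$ is a copy of $U$ independent of $S$.

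The process $U$ spends zero time at any given level, so by the compensation formula it almost surely never jumps from that level. The jumps of $X^x$ from $0$ are therefore exactly the nonzero $q(r_i)$, made at the times $a_i$. Since $\{|q|>\varepsilon\}$ has measure $\varepsilon^{-\beta}$, the strong law for Poisson processes gives

$$
L(t)=\lim_{\varepsilon\downarrow0}\varepsilon^\beta\,\#\{v\in(0,t]:\ X^x(v-)=0,\ |X^x(v)|>\varepsilon\}.
$$

So $L$ is a continuous additive functional of $X^x$. By (10),

$$
\mathbb E\int_0^\infty e^{-t}\,dL(t)=\int_0^\infty\mathbb Ee^{-\tau(s)}\,ds=h(x)/b_1 .
$$

Take $L^X=b_1L$ and $S_\beta=S(\cdot/b_1)$. ∎
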